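\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\overline{\mathrm{dens}}\,}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Joint normality of representations of numbers: separation of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Son proved that piecewise monotone interval maps with distinct entropies are pointwise jointly ergodic, provided that they satisfy two quantitative hypotheses, on entropy equipartition and on mixing. We remove both hypotheses: the only obstruction to pointwise joint ergodicity lies in the Pinsker factors.

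We also treat maps of equal entropy. For a class containing the classical number-theoretic maps, it suffices that the R\'enyi entropies of some order differ. In particular, the Gauss map is pointwise jointly ergodic with \emph{every} $\beta$-transformation, which settles the case $\log\beta=\pi^2/(6\log 2)$ left open by Bergelson and Son. For orientation preserving analytic expanding maps of the circle we obtain a necessary and sufficient condition for pointwise joint ergodicity.
\end{abstract}
\maketitle

\section{Introduction}

The digits of $x\in[0,1)$ in a real base $\beta>1$ are read off the orbit of $x$ under $T_\beta x=\beta x \bmod 1$. Its continued fraction digits are read off the orbit under the Gauss map $T_Gx=1/x \bmod 1$. These maps have ergodic invariant probability measures $\mu_\beta$, $\mu_G$ equivalent to the Lebesgue measure $\lambda$, so almost every $x$ is normal in each of these expansions. One calls $x$ \emph{jointly normal} if, in addition, blocks of digits which occupy the same position in different expansions are statistically independent.

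Joint normality is governed by the averages
\begin{equation}\label{avg}
\frac1N\sum_{n=0}^{N-1}f_1(T_1^nx)\cdots f_k(T_k^nx),
\end{equation}
where $T_i$ preserves a probability measure $\mu_i$ equivalent to $\lambda$. The maps $T_1,\dots,T_k$ are \emph{pointwise jointly ergodic} if, for all bounded measurable $f_i$, the averages \eqref{avg} converge a.e.\ to $\prod_i\int f_i\,d\mu_i$. Bergelson and Son \cite{BS1} established this for piecewise monotone maps with distinct entropies and with invariant densities bounded away from $0$ and $\infty$. They made two further assumptions: a rate $O(1/n)$ in the entropy equipartition (property E) and a summable rate of mixing (property M). Their paper \cite{BS2} treats $L^2$ convergence, again for distinct entropies.

The entropies of $T_\beta$ and $T_G$ coincide when $\log\beta=\pi^2/(6\log2)$. Whether \eqref{avg} converges for this pair, a.e.\ or even in $L^2$, is left open in \cite[Remark 1.3]{BS1}, and this value of $\beta$ is still excluded in the recent paper \cite{BMS}. We begin with a special case of our results, which shows that it is not exceptional.

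\begin{Theorem}\label{thm:gauss}
Let $\beta_1,\dots,\beta_s>1$ be distinct real numbers (integers are allowed), and let $T_0$ be an ergodic interval exchange transformation. Then $T_0,T_G,T_{\beta_1},\dots,T_{\beta_s}$ are pointwise jointly ergodic. In particular, almost every $x$ is jointly normal with respect to the continued fraction expansion and the expansions in bases $\beta_1,\dots,\beta_s$.
\end{Theorem}

We now describe the general setting. We identify $[0,1)$ with the circle, call arcs intervals, write $|J|=\lambda(J)$, and ignore null sets. Let $\cS$ be the class of triples $(T,\mu,\cA)$ such that
\begin{enumerate}
\item $\mu$ is a $T$-invariant ergodic probability measure equivalent to $\lambda$;
\item $\cA$ is a finite or countable partition of finite entropy which generates the Borel $\sigma$-algebra $\mathcal B$;
\item the atoms of $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$, called \emph{cylinders of rank $n$}, are intervals.
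\end{enumerate}
This class contains the class $\mathcal T$ of piecewise monotone maps of \cite{BS1,BS2}. We write $A^n(x)$ or $A_T^n(x)$ for the cylinder of rank $n$ containing $x$, and $h(T)$ for the entropy. The Pinsker factor of $T$ is $\Pi=\bigcap_nT^{-n}\mathcal B$, and $T$ is \emph{exact} if $\Pi$ is trivial.

\begin{Definition}
Two systems $T,S$ in $\cS$ are \emph{separated} if, for a.e.\ $x$ and every $R$, the set
\begin{equation}\label{sep}
\{n:\ R^{-1}\le |A_T^n(x)|/|A_S^n(x)|\le R\}
\end{equation}
has density zero.
\end{Definition}

By the Shannon--McMillan--Breiman theorem, systems with distinct entropies are separated. Here is our main theorem.

\begin{Theorem}\label{thm:main}
Let $(T_i,\mu_i,\cA_i)\in\cS$, $1\le i\le k$, have Pinsker factors $\Pi_i$. Suppose that those $T_i$ which have positive entropy are pairwise separated (for instance, have distinct entropies). Let $f_i$ be bounded and measurable, and put $g_i=\E_{\mu_i}(f_i\mid\Pi_i)$. Then
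\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Big(\prod_{i=1}^kf_i(T_i^nx)-\prod_{i=1}^kg_i(T_i^nx)\Big)=0\quad\text{for a.e. }x.
\]
\end{Theorem}

\begin{Corollary}\label{cor:main}
Let $T_1,\dots,T_k$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $T_2,\dots,T_k$ are exact, then $T_1,\dots,T_k$ are pointwise jointly ergodic.
\item If $\Pi_2,\dots,\Pi_k$ have discrete spectrum, then the averages \eqref{avg} converge a.e., and $T_1,\dots,T_k$ are pointwise jointly ergodic if and only if $T_1\times\dots\times T_k$ is ergodic.
\end{enumerate}
\end{Corollary}

\begin{Remark}
Property M implies exactness \cite[Section 3.2]{BS1}, so part (1) contains the main theorem of \cite{BS1}. The Pinsker factors cannot be ignored: two maps which both interchange $[0,\frac12)$ and $[\frac12,1)$ are not jointly ergodic, whatever their entropies. For $T_i=T^i$, Theorem \ref{thm:main} gives, within $\cS$, the reduction of Furstenberg's averages to the Pinsker factor due to Derrien and Lesigne \cite{DL}.
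\end{Remark}

To deal with equal entropies we introduce two classes of maps.

We call $T$ a \emph{R\'enyi map} if, once the circle is cut at a suitable point, $T$ maps each interval of a finite or countable partition $\cA$ diffeomorphically onto $(0,1)$, and the following holds for some $C>0$ and $\theta,s\in(0,1)$. The inverse branches $v_A$ of $T^n$, $A\in\cA^n$, satisfy
\[
|v_A'|\le C\theta^n,\qquad \log|v_A'|\ \text{is $C$-Lipschitz},\qquad\text{and}\qquad\sum_{A\in\cA}|A|^s<\infty .
\]
Examples are the Gauss map, the L\"uroth map, skew tent maps and $C^2$ expanding maps of the circle.

A \emph{map of constant slope} is an exact system in $\cS$, with bounded density and finite partition, which maps each atom affinely into $[0,1]$ with slope $\pm\beta$ for a fixed $\beta>1$. Examples are the maps $T_\beta$ and the linear mod $1$ maps considered in \cite{BS1}.

For maps of either kind put $h_1(T)=h(T)$, and define the R\'enyi entropy of order $t>1$ by
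\[
h_t(T)=\lim_{n\to\infty}\frac{1}{(1-t)n}\log\sum_{A\in\cA^n}|A|^t .
\]

\begin{Theorem}\label{thm:renyi}
Let each of $T_1,\dots,T_k$ be a R\'enyi map or a map of constant slope. Suppose that for all $i\ne j$ there is $t\ge1$ with $h_t(T_i)\ne h_t(T_j)$. Then $T_1,\dots,T_k$ are pairwise separated and pointwise jointly ergodic.
\end{Theorem}

For example, finitely many piecewise linear maps with finitely many full branches are pointwise jointly ergodic as soon as no two of them have the same multiset of branch lengths.

For analytic maps of the circle no hypothesis on entropies is needed, and we get a complete answer. An \emph{analytic expanding map} of degree $d\ge2$ is the circle map induced by a real-analytic $T:\R\to\R$ with $T'>1$ and $T(x+1)=T(x)+d$. Expanding finite Blaschke products are examples. The limit $\xi=\lim d^{-n}T^n$ is an increasing homeomorphism of $\R$ with $\xi(x+1)=\xi(x)+1$ and $\xi\circ T=d\,\xi$. It is a distribution function of the measure of maximal entropy.

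\begin{Theorem}\label{thm:circle}
Let $T_1,\dots,T_k$ be analytic expanding maps, with degrees $d_i$ and conjugacies $\xi_i$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $T_1,\dots,T_k$ are pointwise jointly ergodic.
\item If $(m_1,\dots,m_k)\in\Z^k\setminus\{0\}$ and the sequence $\big(\sum_i m_id_i^n\xi_i(x)\big)_{n\ge0}$ does not depend on $x$, then this sequence is uniformly distributed $\bmod\,1$.
\end{enumerate}
In particular, $T_1$ and $T_2$ are pointwise jointly ergodic unless $d_1=d_2$ and $\xi_1-\xi_2$ is a constant which is not normal in base $d_1$.
\end{Theorem}

\begin{Remark}
Thus two analytic expanding maps with different measures of maximal entropy are always pointwise jointly ergodic. The arithmetic condition is really needed: $dx$ and $dx+\gamma$ are pointwise jointly ergodic if and only if $\gamma$ is normal in base $d$. We do not have a comparable classification for all interval maps. For instance, our results do not decide the case of two maps $\beta x+\gamma_i \bmod 1$ with the same non-integer slope. Nor do they say when the averages over general Pinsker factors in Theorem \ref{thm:main} converge.
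\end{Remark}

The comparison of cylinders of different expansions goes back to Lochs \cite{Lo} and to Dajani and Fieldsteel \cite{DF}, and it underlies \cite{BS1,BS2}. We combine it with martingale differences, whose use in pointwise equidistribution is familiar from \cite{DL} and \cite{HS}. The martingale of Section \ref{sec:renyi} is a variant of Gordin's construction \cite{Go}. Section \ref{sec:circle} borrows ideas from rigidity theory: normal families of rescaled maps, as in \cite{LP}, and blow-ups and non-singular translations of $\times d$-invariant measures, as in \cite{Ho,Hoc}.

The paper is organized as follows. Section \ref{sec:osc} contains a martingale lemma, from which Theorem \ref{thm:main} and Corollary \ref{cor:main} are derived in Section \ref{sec:main}. Theorems \ref{thm:renyi} and \ref{thm:gauss} are proved in Section \ref{sec:renyi}, and Theorem \ref{thm:circle} in Section \ref{sec:circle}.

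\section{Oscillating sequences}\label{sec:osc}

We write $\ud$ for upper density, $\|a_n\|_*=\limsup_N\frac1N\sum_{n<N}|a_n|$, and $e(t)=e^{2\pi it}$. A real sequence $(a_n)$ is \emph{tight} if $\ud\{n:|a_n|>R\}\to0$ as $R\to\infty$. Expectations without a subscript are taken with respect to $\lambda$.

Let $\mathcal D_m$ be the $\sigma$-algebra generated by the dyadic intervals of length $2^{-m}$. A \emph{clock} is a non-decreasing sequence $(\sigma_n)_{n\ge0}$ of a.e.\ finite stopping times for $(\mathcal D_m)$. We put $\sigma_n=0$ for $n<0$, and $\cG_n=\mathcal D_{\sigma_n}$. Two clocks $\sigma,\sigma'$ are \emph{separated} if, for every $L$ and a.e.\ $x$, the intervals $[\sigma_{n-L}(x),\sigma_{n+L}(x)]$ and $[\sigma'_{n-L}(x),\sigma'_{n+L}(x)]$ are disjoint for a set of $n$ of density one.

\begin{Definition}
A uniformly bounded sequence of functions $(u_n)$ \emph{oscillates} with respect to a clock if, for every $\epsilon>0$, there are $L\ge1$ and $\cG_{n+L}$-measurable functions $v_n$ with $|v_n|\le\sup_m\|u_m\|_\infty$ such that, for all $x$ outside a set of measure at most $\epsilon$,
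\[
\|u_n(x)-v_n(x)\|_*\le\epsilon\quad\text{and}\quad\|\E(v_n\mid\cG_{n-L})(x)\|_*\le\epsilon .
\]
A uniformly bounded sequence of functions $(w_n)$ is \emph{deterministic} if, for every $\delta>0$, there are sets $W_N\subset\mathbb C^N$ with $\#W_N\le e^{\delta N}$ such that, for a.e.\ $x$, we have $(w_n(x))_{n<N}\in W_N$ for all large $N$.
\end{Definition}

Bounded numerical sequences are deterministic, and so are products of deterministic sequences.

\begin{Lemma}\label{lem:osc}
Let $r\ge1$, let $(u^1_n),\dots,(u^r_n)$ oscillate with respect to pairwise separated clocks $\sigma^1,\dots,\sigma^r$, and let $(w_n)$ be deterministic. Then $\frac1N\sum_{n<N}w_nu_n^1\cdots u_n^r\to0$ a.e.
\end{Lemma}

\begin{proof}
We may assume that all the functions, and the entries of the elements of $W_N$, are bounded by $1$. Fix $\epsilon>0$ and take the corresponding $L_i$ and $v_n^i$. Put
\[
G_n^i=\{\sigma^j_{n+L_j}<\sigma^i_{n-L_i}\text{ for all }j\ne i\},\qquad
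Y_n^i=\big(v_n^i-\E(v_n^i\mid\cG^i_{n-L_i})\big)\,1_{G_n^i}\prod_{j\ne i}v_n^j .
\]
The sets $G_n^1,\dots,G_n^r$ are disjoint, and a.e.\ $x$ lies in one of them for a set of $n$ of density one. Hence
\begin{equation}\label{eq:Y}
\Big\|\prod_iu_n^i-\sum_iY_n^i\Big\|_*\le2r\epsilon\quad\text{outside a set of measure at most }r\epsilon .
\end{equation}

Since the $\sigma^j_n$ are stopping times for one filtration, the function $1_{G_n^i}\prod_{j\ne i}v_n^j$ is $\cG^i_{n-L_i}$-measurable. So $Y_n^i$ is $\cG^i_{n+L_i}$-measurable and $\E(Y_n^i\mid\cG^i_{n-L_i})=0$. In other words, along each residue class modulo $2L_i$ the $Y_n^i$ are bounded martingale differences. By Azuma's inequality, for every $\eta>0$ there are $C,\gamma>0$ such that
\[
\lambda\Big\{\Big|\sum_{n<N}c_nY_n^i\Big|>\eta N\Big\}\le Ce^{-\gamma N}\quad\text{for all numbers } |c_n|\le1 .
\]
Take $\delta<\gamma$, sum over $(c_n)\in W_N$, and apply the Borel--Cantelli lemma. This gives $\frac1N\sum_{n<N}w_nY_n^i\to0$ a.e. Now use \eqref{eq:Y} and let $\epsilon\to0$.
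\end{proof}

\section{The proof of the main theorem}\label{sec:main}

\subsection{The clock of an interval map}
Fix $(T,\mu,\cA)\in\cS$ with $h=h(T)>0$. Let $(\hat X,\hat\mu,\hat T)$ be its natural extension, and put $\cA_a^b=\bigvee_{j=a}^b\hat T^{-j}\cA$. We use the following classical facts.
\begin{enumerate}[(a)]
\item (Rokhlin--Sinai; see \cite{Ro}.) The lift of $\Pi$ to $\hat X$ equals $\bigcap_n\cA_{-\infty}^{-n}$, and it is the largest factor of zero entropy.
\item (Maker \cite{Ma}.) If $F_n\to F$ a.e.\ and boundedly, then $\frac1N\sum_{n<N}F_n\circ\hat T^n\to\int F\,d\hat\mu$ a.e.
\item Almost every $x$ is a Lebesgue point of $\rho=d\mu/d\lambda$ with $0<\rho(x)<\infty$, and satisfies $|A^n(x)|\to0$. At such a point $\mu(J)/|J|\to\rho(x)$ as the interval $J\ni x$ shrinks. Moreover, the total variation distance between the normalized restrictions of $\mu$ and $\lambda$ to $J$ tends to $0$.
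\end{enumerate}

For $r\ge1$ put
\[
b_{n,r}(x)=\max\{\mu(B)/\mu(A^n(x)):\ B\in\cA^{n+r},\ B\subset A^n(x)\}.
\]
Then $b_{n,r}=F_n\circ\hat T^n$, where $F_n=\max_{B\in\cA_0^{r-1}}\hat\mu(B\mid\cA_{-n}^{-1})$. By martingale convergence and Scheff\'e's lemma, $F_n\to F=\max_B\hat\mu(B\mid\cA_{-\infty}^{-1})$ a.e. Let $I_r$ be the conditional information of $\cA_0^{r-1}$ given $\cA_{-\infty}^{-1}$. Then
\[
\int F^2\,d\hat\mu\le\int\sum_B\hat\mu(B\mid\cA_{-\infty}^{-1})^2\,d\hat\mu=\int e^{-I_r}\,d\hat\mu .
\]
Since $I_r=\sum_{j<r}I_1\circ\hat T^j$, we have $I_r/r\to h>0$ a.e. Therefore, by (b),
\begin{equation}\label{eq:b}
\|b_{n,r}(x)\|_*=\epsilon_r\ \text{ for a.e. }x,\qquad\text{where }\epsilon_r\to0\text{ as }r\to\infty .
\end{equation}

\begin{Lemma}\label{lem:tight}
For a.e.\ $x$ and every $r\in\Z$, the following two sequences are tight:
\[
\log\frac{|A^{n+r}(x)|}{|A^n(x)|},\qquad\log\frac{\dist(x,\partial A^n(x))}{|A^n(x)|}.
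\]
\end{Lemma}

\begin{proof}
The numbers $\log(|A^n(x)|/|A^{n+1}(x)|)$ are non-negative. By the Shannon--McMillan--Breiman theorem and (c), their Ces\`aro limit is $h$. So Markov's inequality gives the first assertion.

Let $\delta>0$ and $r\ge1$. Let $Z_n$ be the set of $x$ such that $A^{n+r}(x)$ lies in the $2\delta|A^n(x)|$-neighbourhood of $\partial A^n(x)$. This set is $\cA^{n+r}$-measurable, and $\lambda(Z_n\mid\cA^n)\le4\delta$. By the law of large numbers for bounded martingale differences, applied along residue classes modulo $r$, we have $\ud\{n:x\in Z_n\}\le4\delta$ a.e.

If $\dist(x,\partial A^n(x))<\delta|A^n(x)|$ and $x\notin Z_n$, then $|A^{n+r}(x)|\ge\delta|A^n(x)|$. For large $n$ this implies $b_{n,r}(x)\ge\delta/2$. By \eqref{eq:b},
\[
\ud\{n:\dist(x,\partial A^n(x))<\delta|A^n(x)|\}\le4\delta+2\epsilon_r/\delta .
\]
Let $r\to\infty$ and then $\delta\to0$.
\end{proof}

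Let $Q_n(x)$ be the largest dyadic interval with $x\in Q_n(x)\subset A^n(x)$, and write $|Q_n(x)|=2^{-\sigma_n(x)}$. Then $(\sigma_n)$ is a clock, which we call \emph{the clock of $T$}. The atoms of $\cG_n$ are the intervals $Q_n(x)$. Since
\[
\tfrac12\dist(x,\partial A^n(x))\le|Q_n(x)|\le|A^n(x)|,
\]
Lemma \ref{lem:tight} shows that
\begin{equation}\label{eq:clock}
\sigma_{n+r}(x)+\log_2|A^n(x)|\ \text{ is tight, for a.e. $x$ and every }r\in\Z .
\end{equation}
Consequently, separated systems of positive entropy have separated clocks.

\begin{Lemma}\label{lem:K}
If $f$ is bounded and $\E_\mu(f\mid\Pi)=0$, then $(f\circ T^n)$ oscillates with respect to the clock of $T$.
\end{Lemma}

\begin{proof}
Assume $\|f\|_\infty=1$ and let $\epsilon\in(0,1)$. By \eqref{eq:clock} there is $\delta\in(0,1)$ such that, outside a set of measure at most $\epsilon$,
\begin{equation}\label{eq:good}
\ud\{n:|Q_n(x)|<\delta|A^n(x)|\}\le\epsilon/2 .
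\end{equation}
Put $\eta=\epsilon\delta/16$ and choose $r$ with $\epsilon_r\le\eta$. Choose $l$ and an $\cA^l$-measurable function $g$ with $|g|\le1$ and $\|f-g\|_{L^1(\mu)}\le\eta$. The function $v_n=g\circ T^n$ is $\cG_{n+l}$-measurable, and $\|f\circ T^n-v_n\|_*\le\eta$ a.e.\ by the ergodic theorem.

For $L\ge l$ let
\[
a_n=\E_\mu\big(\,|\E_\mu(v_{n+L}\mid\cA^{n+r})|\ \big|\ \cA^n\big).
\]
Then $a_n=F_n\circ\hat T^n$, where $F_n=\E_{\hat\mu}\big(|\E_{\hat\mu}(g\circ\hat T^L\mid\cA_{-n}^{r-1})|\,\big|\,\cA_{-n}^{-1}\big)$. The functions $F_n$ converge a.e.\ and boundedly, by martingale convergence (Hunt's lemma). So (b) gives
\[
\|a_n\|_*=\big\|\E_{\hat\mu}(g\mid\cA_{-\infty}^{r-L-1})\big\|_{L^1(\hat\mu)}\quad\text{a.e.}
\]
By (a), as $L\to\infty$ the right side tends to $\|\E_\mu(g\mid\Pi)\|_{L^1(\mu)}\le\eta$. Fix $L$ for which it is at most $2\eta$.

Let $n$ be large and suppose that $Q=Q_n(x)$ satisfies $|Q|\ge\delta|A^n(x)|$. Then $\mu(Q)\ge\frac\delta2\mu(A^n(x))$. The interval $Q$ consists of cylinders of rank $n+r$ and of parts of at most two more. Using (c), we get
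\[
|\E(v_{n+L}\mid\cG_n)(x)|=\Big|\frac1{\mu(Q)}\int_Qv_{n+L}\,d\mu\Big|+o(1)\le\frac2\delta\big(a_n(x)+2b_{n,r}(x)\big)+o(1).
\]
So $\|\E(v_{n+L}\mid\cG_n)(x)\|_*\le\epsilon/2+8\eta/\delta=\epsilon$ for a.e.\ $x$ satisfying \eqref{eq:good}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $h(T_i)=0$, then $f_i=g_i$. Write $f_i=g_i+(f_i-g_i)$ and expand the product. It suffices to show that the averages of
\[
\prod_{i\notin P}g_i(T_i^nx)\prod_{i\in P}(f_i-g_i)(T_i^nx)
\]
tend to $0$ a.e., where $P$ is a non-empty set of indices with $h(T_i)>0$.

By uniform approximation we may replace each $g_i$ in the first product by a $\Pi_i$-measurable function with finitely many values. The partition into its level sets has zero entropy under $T_i$. So, for a.e.\ $x$ and all large $N$, the name of $x$ of length $N$ has measure at least $e^{-\delta N}$. There are at most $e^{\delta N}$ such names, and hence the first product is deterministic. By Lemma \ref{lem:K}, the factors of the second product oscillate with respect to pairwise separated clocks. Lemma \ref{lem:osc} finishes the proof.
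\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (1), $g_i=\int f_i\,d\mu_i$ for $i\ge2$, and the ergodic theorem applies to $g_1$.

For (2), recall that a product of ergodic systems is ergodic if and only if a product $\omega_1\cdots\omega_k$ of eigenvalues $\omega_i$ of $T_i$ equals $1$ only when all $\omega_i=1$. If this fails, the corresponding eigenfunctions contradict joint ergodicity.

For the remaining assertions, approximate $g_2,\dots,g_k$ in $L^k(\mu_i)$ by linear combinations of eigenfunctions. By H\"older's inequality and the ergodic theorem, we may assume that $g_i\circ T_i=\omega_ig_i$ for $i\ge2$. With $\omega=\omega_2\cdots\omega_k$, the averages become $\prod_{i\ge2}g_i(x)\cdot\frac1N\sum_{n<N}\omega^ng_1(T_1^nx)$. They converge a.e., and the limit is $0$ unless $\bar\omega$ is an eigenvalue of $T_1$. If the product system is ergodic, the limit is therefore $\prod_i\int g_i\,d\mu_i$.
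\end{proof}

\section{Number-theoretic transformations of equal entropy}\label{sec:renyi}

\subsection{The size of cylinders}

\begin{Lemma}\label{lem:slope}
If $T$ has constant slope $\beta$, then $\log|A^n(x)|+n\log\beta$ is tight for a.e.\ $x$, and $h_t(T)=\log\beta$ for all $t\ge1$.
\end{Lemma}

\begin{proof}
Clearly $|A^n(x)|\le\beta^{-n}$. Let $E$ be the set of endpoints of $\cA$. For a point $\hat x=(x_j)_{j\in\Z}$ of the natural extension put $r(\hat x)=\inf_{j\ge1}\beta^j\dist(x_{-j},E)$. Since the density is bounded, $r>0$ a.e.\ by the Borel--Cantelli lemma. The cylinder $A^n(x_0)$ contains the interval of radius $\beta^{-n}r(\hat T^n\hat x)$ around $x_0$. The ergodic theorem now gives tightness, and hence $h(T)=\log\beta$.

Finally, $\sum_{A\in\cA^n}|A|^t\le\beta^{(1-t)n}$. The matching lower bound, up to a factor $e^{o(n)}$, follows from the Shannon--McMillan--Breiman theorem.
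\end{proof}

Now let $T$ be a R\'enyi map with transfer operator $\cL$. Below, $C$ denotes various constants, and $\theta<1$ is increased when necessary. It is classical (see \cite{Ry}) that $T$ has an exact invariant measure $\rho\,d\lambda$, where $\rho$ has bounded variation and is bounded away from $0$. Moreover, $h=h(T)=\int\rho\log|T'|\,d\lambda>0$, and
\begin{equation}\label{eq:gap}
\Big\|\cL^jg-\rho\int g\,d\lambda\Big\|_\infty\le C\theta^j\|g\|_{BV}.
\end{equation}
Thus $T\in\cS$. Bounded distortion gives $|v_A(B)|\asymp|A||B|$ for cylinders $A,B$. In particular, the limit defining $h_t$ exists, and $\sum_{A\in\cA^n}|A|^s\le C^n$.

The function $\phi_T=\log|T'|-h$ belongs to $L^2$, and $\int\rho\phi_T\,d\lambda=0$. Hence
\begin{equation}\label{eq:corr}
\Big|\int g\cdot\phi_T\circ T^j\,d\lambda\Big|\le C\min\big(\theta^j\|g\|_{BV},\|g\|_2\big).
\end{equation}
For an interval $J$ define
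\[
\Phi_T(J)=\frac1{|J|}\sum_{j\ge0}\int_J\phi_T\circ T^j\,d\lambda .
\]
We claim that
\begin{equation}\label{eq:Phi}
\big|\Phi_T(J)+\log|B|+nh\big|\le C\,(|B|/|J|)^{3/4}\qquad\text{whenever }J\subset B\in\cA^n .
\end{equation}
Indeed, $\sum_{j<n}\phi_T\circ T^j=-\log|B|-nh+O(1)$ on $B$. To the remaining terms apply \eqref{eq:corr} with $g=\cL^n1_J$. Here $\|g\|_{BV}\le C|B|$ and $\|g\|_2\le C|B|(|J|/|B|)^{1/2}$. Bounding the minimum by the geometric mean gives \eqref{eq:Phi}.

For a map $S$ of constant slope we put $\Phi_S=0$.

\subsection{A martingale which measures the difference of scales}

\begin{Lemma}\label{lem:sqrt}
Let $T,S$ be R\'enyi maps, possibly equal, and let $\cF_n=\sigma(\cA_T^n)$. The series $\sum_j\E(\phi_S\circ S^j\mid\cF_n)$ converges absolutely in $L^1$. Its sum $\Phi_S(A_T^n(x))$ is a martingale with $L^1$ norm $O(\sqrt n)$.
\end{Lemma}

\begin{proof}
We have $\|\cL_S(\rho_S\phi_S)\|_{BV}\le C\sum_{A\in\cA_S}|A|(1-\log|A|)<\infty$. So the correlations of $\phi_S$ decay exponentially, by \eqref{eq:corr}. Thus, for any fixed $C_1$, the sum of the terms with $j<C_1n$ has norm $O(\sqrt n)$.

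The $L^1$ norm of the $j$th term is $\sum_{A\in\cA_T^n}|\int_A\phi_S\circ S^j\,d\lambda|$. By \eqref{eq:corr}, the cylinders with $|A|\ge\theta^{j/2}$ contribute $O(\theta^{j/2})$. The others have total length at most $\theta^{(1-s)j/2}C^n$, which is at most $\theta^{(1-s)j/4}$ if $j\ge C_1n$ and $C_1$ is large. By the Cauchy--Schwarz inequality they contribute $O(\theta^{(1-s)j/8})$.
\end{proof}

In particular, $|J|\Phi_S(J)$ is countably additive when an interval $J$ is decomposed into cylinders of a fixed rank (of either map) and at most two further intervals.

Call $x$ \emph{exceptional} for the pair $T,S$ if the set \eqref{sep} has positive upper density for some $R$. The next proposition says that the martingale is almost frozen near such a point.

\begin{Proposition}\label{prop:flat}
Let $T$ be a R\'enyi map, and let $S$ be a R\'enyi map or a map of constant slope, with $h(T)=h(S)=h$. Put $M=\Phi_T-\Phi_S$. For a.e.\ exceptional $x$ there are $K$, $r$ and a set $Z\subset\mathbb N$ of positive upper density such that the intervals $I_n=A_T^{n+r}(x)$ have the following properties.
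\begin{enumerate}
\item For $n\in Z$ we have $I_n\subset A_T^n(x)\cap A_S^n(x)$ and $\max(|A_T^n(x)|,|A_S^n(x)|)\le K|I_n|$.
\item For every $\eta>0$ and all sufficiently large $n\in Z$, every interval $J\subset I_n$ with $|J|\ge\eta|I_n|$ satisfies $|M(J)|\le K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:sqrt}, $M_n(x)=M(A_T^n(x))$ is a martingale with $\E|M_n|=O(\sqrt n)$. Let $\chi(t)=\sqrt{1+t^2}$ and
\[
\Gamma_{n,L}=\E(\chi(M_{n+L})\mid\cF_n)-\chi(M_n)\ge0 .
\]
Telescoping gives $\sum_{n<N}\E\,\Gamma_{n,L}=O_L(\sqrt N)$. Summing over $N=2^j$, we see that $\|\Gamma_{n,L}(x)\|_*=0$ for a.e.\ $x$ and all $L$.

Take an exceptional $x$ with this property which also satisfies Lemma \ref{lem:tight} and, in the case of constant slope, Lemma \ref{lem:slope}. Start with a set $Z$ of the form \eqref{sep} and of positive upper density. Discarding a set of small upper density, we may assume that $\dist(x,\partial A_S^n(x))\ge\delta|A_S^n(x)|$ on $Z$, for some $\delta>0$. Since $|A_T^{n+r}(x)|\le C\theta^r|A_T^n(x)|$, we get $I_n\subset A_S^n(x)$ for a suitable $r$. Discarding another small set gives (1). If $S$ has constant slope, we also arrange that $\log|I_n|+nh$ is bounded on $Z$. In both cases \eqref{eq:Phi} shows that $|M(I_n)|\le K_0$ on $Z$, for some $K_0$. Finally, after discarding a set of density zero, we may assume that $\Gamma_{n+r,L}(x)\to0$ along $Z$ for every $L$.

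There is $c>0$ such that $\chi(t+u)-\chi(t)-\chi'(t)u\ge c\min(u^2,|u|)$ for all $|t|\le K_0$ and $u\in\R$. It follows that, for every $L$,
\begin{equation}\label{eq:frozen}
\frac1{|I_n|}\int_{I_n}|M_{n+r+L}-M(I_n)|\,d\lambda\to0\quad\text{as } n\to\infty,\ n\in Z.
\end{equation}
An interval $J\subset I_n$ consists of $T$-cylinders of rank $n+r+L$ and at most two intervals $J'$ with $|J'|\le C\theta^L|I_n|$. By (1) and \eqref{eq:Phi},
\[
|J'|\,|M(J')-M(I_n)|\le C'\theta^{L/4}|I_n|,
\]
where $C'$ does not depend on $n$ or $L$. Together with \eqref{eq:frozen}, this gives
\[
\frac{|J|}{|I_n|}\,|M(J)-M(I_n)|\le2C'\theta^{L/4}+o(1)
\]
uniformly in $J$. As $L$ is arbitrary, (2) holds for any $K\ge K_0+1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:renyi} and \ref{thm:gauss}}

\begin{proof}[Proof of Theorem \ref{thm:renyi}]
All the maps are exact. By Corollary \ref{cor:main}, it suffices to show that if two of them, $T$ and $S$, are not separated, then $h_t(T)=h_t(S)$ for all $t\ge1$. Their entropies must have a common value $h$. If both have constant slope, we are done by Lemma \ref{lem:slope}. So let $T$ be a R\'enyi map, fix a point $x$ as in Proposition \ref{prop:flat}, and write $v_n$ for the inverse branch of $T^{n+r}$ onto $I_n$.

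Suppose that $S$ has constant slope, and let $A\in\cA_T^m$. For large $n\in Z$, both $|\Phi_T(v_nA)|$ and $|\Phi_T(I_n)|$ are at most $K$. By \eqref{eq:Phi},
\[
\Phi_T(v_nA)-\Phi_T(I_n)=-\log|A|-mh+O(1).
\]
So $|A|\asymp e^{-mh}$ uniformly in $m$ and $A$. Hence $h_t(T)=h=h_t(S)$.

Now suppose that $S$ is a R\'enyi map.

Claim. There is $p$ with the following property. If $m\ge p$, $A\in\cA_T^m$ and $n\in Z$ is large, then some $B\in\cA_S^{n+m-p}$ satisfies $|B\cap v_nA|\ge|v_nA|/4$.

Let $J$ be the union of the cylinders $B\in\cA_S^{n+m-p}$ contained in $v_nA$. It is an interval (possibly empty), and $v_nA\setminus J$ is covered by two such cylinders. So it suffices to prove that $|J|<|v_nA|/2$. If this fails, \eqref{eq:Phi} gives
\[
\Phi_T(J)\le-\log|v_nA|-(n+r+m)h+C .
\]
On the other hand, $\Phi_S(J)$ is an average of the numbers $\Phi_S(B)$ with $B\subset J$, so
\[
\Phi_S(J)\ge-\log|v_nA|-(n+m-p)h-C .
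\]
Thus $|M(J)|\ge ph-2C$. If $ph>K+2C$, this contradicts Proposition \ref{prop:flat}(2). The claim is proved.

Fix $t>1$ and a finite family $\mathcal C\subset\cA_T^m$, and take $n\in Z$ large. The intervals $v_nA$ are disjoint and lie in $A_S^n(x)$. So the claim gives
\[
\sum_{A\in\mathcal C}|v_nA|^t\le4^t\sum_{B\in\cA_S^{n+m-p},\ B\subset A_S^n(x)}|B|^t .
\]
By bounded distortion and Proposition \ref{prop:flat}(1), it follows that $\sum_{A\in\mathcal C}|A|^t\le C_t\sum_{B\in\cA_S^{m-p}}|B|^t$, with $C_t$ independent of $m$ and $\mathcal C$. Hence $h_t(T)\ge h_t(S)$. The reverse inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $\varphi=(1+\sqrt5)/2$. The continued fraction cylinder $[1,\dots,1]$ of rank $n$ has length comparable to $\varphi^{-2n}$. Therefore
\[
h_2(T_G)\le4\log\varphi<2<\frac{\pi^2}{6\log2}=h_1(T_G).
\]
Since $h_t(T_\beta)=\log\beta$ for all $t$, Theorem \ref{thm:renyi} shows that $T_G,T_{\beta_1},\dots,T_{\beta_s}$ are pairwise separated. They are exact, and $T_0$ belongs to $\cS$ and has zero entropy (see \cite{BS2}). So Corollary \ref{cor:main}(1) applies. For joint normality, take the $f_i$ to be indicators of cylinders.
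\end{proof}

\section{Analytic expanding maps of the circle}\label{sec:circle}

Let $T$ be an analytic expanding map with degree $d$ and conjugacy $\xi$. It is a R\'enyi map, with cylinders $\xi^{-1}[pd^{-n},(p+1)d^{-n})$, and its invariant density is real-analytic. The measure $\nu_T=\xi_*\mu$ on the circle is non-atomic, and it is invariant and mixing under $\times d$. We write $\hat\nu_T(m)=\int e(mu)\,d\nu_T(u)$.

We call $T$ \emph{linearizable} if $\nu_T=\lambda$. In this case $\xi'$ is the invariant density, so $\xi$ is an analytic diffeomorphism and $|A^n(x)|\asymp d^{-n}$.

We will use three standard consequences of expansion.
\begin{enumerate}[(A)]
\item The maps $T^{-n}:\R\to\R$ extend holomorphically to a fixed strip around $\R$, on which $|(T^{-n})''/(T^{-n})'|\le C$.
\item If $J\subset\R$ is an interval with $|T^nJ|\asymp1$, then the average of $e(m\xi(T^{n+r}x))$ over $J$ is $\hat\nu_T(m)+O(\theta^r)$. This follows from \eqref{eq:gap}.
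\item If $|J|\le1$, then $\Phi_T(J)=-\log|J|+\frac{h(T)}{\log d}\log|\xi J|+O(1)$. Indeed, if $d^{-n-1}<|\xi J|\le d^{-n}$, then $J$ meets at most two cylinders of rank $n$, both of length comparable to $|J|$, and \eqref{eq:Phi} applies to each part.
\end{enumerate}

\subsection{A rigidity result}

\begin{Proposition}\label{prop:rigid}
Let $T,S$ be analytic expanding maps with conjugacies $\xi,\zeta$, not both linearizable. If they are not separated, then they have the same degree and $\zeta-\xi$ is a rational constant.
\end{Proposition}

\begin{proof}
Let $d,d'$ be the degrees. The entropies are equal. By symmetry we may assume that $\hat\nu_S(m)\ne0$ for some $m\ge1$. Conjugating both maps by a translation, we may also assume that $T(0)=0$. The $T$-cylinders of rank $n$ are then the intervals $T^{-n}[p,p+1)$. Put $D_n=\log(S^n)'-\log(T^n)'$.

A \emph{state of order $n$} is a map
\[
\psi(y)=S^nT^{-n}(y+p)-q,\qquad p,q\in\Z .
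\]
It is \emph{$R$-bounded} if $|\psi(y)|\le R$ and $|\log\psi'(y)|\le R$ for some $y\in[0,1]$.

For a compact interval $I$, the $R$-bounded states extend to a uniformly bounded family of holomorphic functions on a neighbourhood of $I$, and $\log\psi'$ is uniformly bounded on $I$. This follows from (A) once we know that the $\psi$ are uniformly bounded on $I$. For the latter, note that $S^{-r}$ maps intervals of length $(d')^r$ to intervals of length $1$ and has derivative at most $\theta^r$. So the ratio $|S^{-n}(z+w)-S^{-n}(z)|/(S^{-n})'(z)$ tends to infinity as $|w|\to\infty$, uniformly in $n$ and $z$.

A \emph{limit state} is a locally uniform limit on $\R$ of $R$-bounded states, for some $R$, whose orders tend to infinity. Limit states are real-analytic and have positive derivative. The set of limit states is preserved by the operations $\psi\mapsto\psi(\cdot+p)-q$ and $\psi\mapsto S\psi T^{-1}$. By a diagonal argument, it is closed under limits of $R$-bounded sequences. We write $\Psi=\zeta\psi\xi^{-1}$.

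Fix an exceptional point $x$ as in Proposition \ref{prop:flat}; almost every exceptional point will do. For $n\in Z$ let $\psi_n$ be the state of order $n$ with $p=p_n=\lfloor T^nx\rfloor$ and $q=q_n=\lfloor S^nx\rfloor$. The numbers $D_n(x)$, $n\in Z$, are bounded. So these states are $R$-bounded for some $R$.

Claim 1. We have $d=d'$. If $\psi$ is a limit point of $(\psi_n)_{n\in Z}$, then $\Psi$ is bi-Lipschitz on some interval.

Along a subsequence, $\psi_n\to\psi$ and the intervals $T^nI_n-p_n$ converge to a non-degenerate interval $I$. Let $J'$ be a closed interval in the interior of $I$, and let $J=T^{-n}(J'+p_n)$. For large $n$ we have $|M(J)|\le K$. By (C), this means that
\[
\frac{\log|\xi J|}{\log d}-\frac{\log|\zeta J|}{\log d'}=O(1).
\]
Now $|\xi J|=d^{-n}|\xi J'|$ and $|\zeta J|=(d')^{-n}|\zeta\psi_nJ'|$. In the limit we get $|\Psi U|\asymp|U|^\gamma$ uniformly for all intervals $U\subset\xi I$, where $\gamma=\log d'/\log d$. Cutting $U$ into many equal parts shows that $\gamma=1$. This proves Claim 1.

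For $a>0$ and $b\in\R$ put
\[
\tau_{a,b}=\zeta^{-1}\circ(a\xi+b),\qquad B_a=\{b:\tau_{a,b}\text{ is a limit state}\}.
\]
We have $S\tau_{a,b}=\tau_{a,db}T$. Hence $dB_a\subset B_a$, and $\tau_{a,b}$ is an analytic diffeomorphism of $\R$ for every $b$ in $B_a^*:=\bigcup_{j\ge0}d^{-j}B_a$. Also $B_a+\Z+a\Z=B_a$.

Claim 2. If $B_a\ne\emptyset$, there is an integer $Q\ge1$ with $Qa\in\Z$ and $QB_a\subset\Z$.

Let $b\in B_a$ and $\tau=\tau_{a,b}$. The diffeomorphism $y\mapsto\tau(\tau^{-1}y+1)$ is conjugated by $\zeta$ to the translation by $a$. So the translate of $\nu_S$ by $a$ is absolutely continuous with respect to $\nu_S$. By mixing, its Fourier coefficients at $md^j$ tend to $\hat\nu_S(m)$. That is, $e(md^ja)\hat\nu_S(m)\to\hat\nu_S(m)$, and so $\dist(md^ja,\Z)\to0$. Since $\times d$ is expanding, $m':=mad^l$ is an integer for some $l=l(a)$.

Let $\tau$ be the limit of states with data $(n_j,p_j,q_j)$. Fix $r>l$ and put $J_j=\{z:0\le d^{n_j}\xi(z)-p_j\le d^r\}$. Uniformly for $z\in J_j$,
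\[
d^{n_j}\zeta(z)-q_j=a(d^{n_j}\xi(z)-p_j)+b+o(1).
\]
Therefore
\[
e(m\zeta(S^{n_j}z))=e(mb-map_j)\,e(m'\xi(T^{n_j-l}z))+o(1).
\]
The intervals $\xi(T^{n_j-r}J_j)$ and $\zeta(S^{n_j-r}J_j)$ have lengths $1$ and $a+o(1)$. Average over $J_j$, apply (B) to both maps, and raise the result to the power $d^l$. Letting $j\to\infty$ and then $r\to\infty$, we obtain
\[
\hat\nu_S(m)^{d^l}=e(md^lb)\,\hat\nu_T(m')^{d^l}.
\]
The left side is non-zero, so $e(md^lb)$ is the same for all $b\in B_a$. As $db\in B_a$, we can take $Q=md^l(d-1)$. This proves Claim 2.

Claim 3. If $\psi$ is a limit state and $\Psi$ is bi-Lipschitz on some interval, then $\psi=\tau_{a,b}$ for some $a$ and some $b\in B_a$.

At uncountably many points $u$, the map $\Psi$ has a derivative $a>0$. Fix such a $u$, and put $b=\Psi(u)-au$, $p'_j=\lfloor d^ju\rfloor$ and $q'_j=\lfloor d^j\Psi(u)\rfloor$. The limit state $S^j\psi T^{-j}(\cdot+p'_j)-q'_j$ corresponds to the map
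\[
w\mapsto d^j\Psi(d^{-j}(w+p'_j))-q'_j=aw+b_j+o(1),
\]
where $b_j=d^jb+ap'_j-q'_j$ is bounded and the error is locally uniform in $w$. Thus the images of $[0,1]$ under these limit states lie in a bounded set and have lengths bounded below. By (A), these limit states are $R'$-bounded for some $R'$. So every limit point of $(b_j)$ belongs to $B_a$.

By Claim 2, $\dist(Qd^jb,\Z)\to0$. It follows that $Qb_j\in\Z$ for large $j$, and then that $b_j\in B_a$ for large $j$. Hence $b\in B_a^*$. So $\psi$ agrees at $\xi^{-1}u$ with one of countably many analytic maps $\tau_{a,b}$. As there are uncountably many $u$, the identity theorem gives Claim 3.

For $n\in Z$ consider the points $z_n=(\xi(T^nx)-p_n,\ \zeta(S^nx)-q_n)$. They form a bounded set, and $z_n$ lies on the graph of $\Psi_n$. By Claims 1--3, all their limit points lie on the countably many lines $v=au+b$ with $b\in B_a$. Take a non-zero weak* limit point of the measures $\frac1N\sum_{n\in Z,\,n<N}\delta_{z_n}$. It gives positive mass to one of these lines. Writing $\Delta_a=\zeta-a\xi$, we conclude that for some rational $a$ with $B_a\ne\emptyset$ and some integer $R$,
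\begin{equation}\label{eq:mass}
\lim_{\ell\to\infty}\ud\{n:\ |D_n(x)|\le R,\ \dist(d^n\Delta_a(x),B_a)<d^{-\ell}\}>0 .
\end{equation}
Thus, for some fixed $a$ and $R$, \eqref{eq:mass} holds on a set of positive measure.

If $\Delta_a$ is a constant belonging to $B_a^*$, then $a=1$, because $\Delta_a(x+1)=\Delta_a(x)+1-a$. In that case $\zeta-\xi$ is a rational constant, as required. So it remains to prove the following.

Claim 4. If $\Delta_a$ is not a constant belonging to $B_a^*$, then \eqref{eq:mass} fails for a.e.\ $x$.

For $b\in B_a^*$, the set $\{\Delta_a=b\}$ consists of the fixed points of the analytic map $\tau_{a,b}$, which is not the identity. So it is countable, and we may assume that $\Delta_a(x)\notin B_a^*$. Put $B'=d^{-1}B_a\setminus B_a$. This set is discrete and invariant under $\Z+a\Z$.

Let $n$ be a large element of the set in \eqref{eq:mass}, and let $b\in B_a$ satisfy $|d^n\Delta_a(x)-b|<d^{-\ell}$. Since $\dist(\Delta_a(x),B_a)>d^{-n}$, there is a least $j\in[1,n]$ with $b':=d^{-j}b\notin B_a$. Then
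\[
b'\in B'\quad\text{and}\quad|d^{n-j}\Delta_a(x)-b'|<d^{-\ell-j}.
\]
We check that $D_{n-j}(x)$ is bounded. Differentiate the identity $S^j\tau_{a,b'}=\tau_{a,b}T^j$ at the point $T^{n-j}x$. By periodicity, $\log\tau_{a,c}'$ is bounded on $\R$, uniformly in $c\in d^{-1}B_a$. Also $|S^nx-\tau_{a,b}T^nx|\le1$. So (A) gives $|D_{n-j}(x)|\le R'$, where $R'\ge1$ depends only on $R$ and $a$.

Define
\[
E_{\kappa,i}=\{z\in[0,1):\ |D_\kappa(z)|\le R',\ \dist(d^\kappa\Delta_a(z),B')<d^{-i}\}.
\]
We have shown that $x\in E_{\kappa,i}$ for $\kappa=n-j$ and $i=\ell+j$. The pair $(\kappa,i)$ determines $n$. For each fixed $\kappa$, the point $x$ belongs to only finitely many $E_{\kappa,i}$. So it suffices to find $\kappa_0$ such that
\begin{equation}\label{eq:goal}
\lim_{\ell\to\infty}\ \limsup_{N\to\infty}\frac1N\sum_{\kappa_0\le\kappa<N}\ \sum_{i>\ell}1_{E_{\kappa,i}}=0\quad\text{a.e.}
\end{equation}

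Fix a cylinder $T^{-\kappa}[p,p+1)$. If $z$ lies in this cylinder and in $E_{\kappa,i}$, then $y=T^\kappa z-p$ satisfies
\begin{equation}\label{eq:small}
|\psi(y)-\tau_{a,c}(y)|\le C\theta^i .
\end{equation}
Here $\psi$ is one of the boundedly many $R'$-bounded states with data $(\kappa,p,q)$, $q\in\Z$, and $c$ belongs to a fixed finite subset of $B'$.

The functions $\psi-\tau_{a,c}$ are holomorphic and uniformly bounded on a fixed neighbourhood of $[0,1]$. Since $c\notin B_a$, the map $\tau_{a,c}$ is not a limit state. By compactness and the identity theorem, there is $\kappa_0$ such that $\sup_{[0,1]}|\psi-\tau_{a,c}|$ is bounded below uniformly for $\kappa\ge\kappa_0$. Cartan's lemma (see \cite[Lecture 11]{Le}) now gives $\alpha>0$ such that each of these functions has modulus at most $\epsilon$ only on a subset of $[0,1]$ of measure $O(\epsilon^\alpha)$, uniformly.

Let $\tilde E_{\kappa,i}$ be the union of the $T$-cylinders of rank $\kappa+i$ which meet $E_{\kappa,i}$. The bound \eqref{eq:small} persists on it with a larger $C$. By bounded distortion,
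\[
\lambda(\tilde E_{\kappa,i}\mid\cF_\kappa)\le C\theta^{\alpha i}\qquad(\kappa\ge\kappa_0).
\]
The functions $X_{\kappa,i}=1_{\tilde E_{\kappa,i}}-\lambda(\tilde E_{\kappa,i}\mid\cF_\kappa)$ satisfy $\|X_{\kappa,i}\|_2^2\le C\theta^{\alpha i}$, and $X_{\kappa,i}\perp X_{\kappa',i}$ when $|\kappa-\kappa'|\ge i$. Therefore
\[
\Big\|\sum_{i\ge1}\Big|\sum_{\kappa_0\le\kappa<N}X_{\kappa,i}\Big|\Big\|_2\le C\sum_{i\ge1}(Ni\theta^{\alpha i})^{1/2}=O(\sqrt N).
\]
So the function inside the norm is $o(N)$ a.e.\ along $N=2^j$. Since the terms in \eqref{eq:goal} are non-negative, the upper limit there is $O(\theta^{\alpha\ell})$ a.e. This proves Claim 4 and the proposition.
\end{proof}

\subsection{The proof of Theorem \ref{thm:circle}}
Write $\nu_i=\nu_{T_i}$. By \cite[Section 2]{BS1}, pointwise joint ergodicity is equivalent to the equidistribution of $(T_1^nx,\dots,T_k^nx)$ with respect to $\mu_1\times\dots\times\mu_k$ for a.e.\ $x$. By Weyl's criterion, (i) is thus equivalent to
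\begin{equation}\label{eq:weyl}
\frac1N\sum_{n<N}e\Big(\sum_im_id_i^n\xi_i(x)\Big)\to\prod_i\hat\nu_i(m_i)\quad\text{a.e., for all }(m_i)\in\Z^k .
\end{equation}

Suppose that $d_i=d_j$ and $\xi_i-\xi_j$ is a rational constant $c$, for some $i\ne j$. Then (ii) fails, since $(cd_i^n)$ is not uniformly distributed. Also \eqref{eq:weyl} fails: take $m_i=-m_j$ to be a denominator of $c$ and the other entries zero, and recall that $|\hat\nu_i(m_i)|<1$. So we may assume that there is no such pair. By Proposition \ref{prop:rigid}, each non-linearizable $T_i$ is then separated from all the other maps.

Let $P$ be the set of indices of the linearizable maps. Fix $(m_i)\in\Z^k$, and for each degree $d$ let
\[
F_d=\sum_{i\in P,\ d_i=d}m_i\xi_i .
\]
This function is analytic. If it is not constant, then $u_n=e(d^nF_d)$ oscillates with respect to the clock $\sigma_n=\lceil n\log_2d\rceil$. Indeed, take $v_n=\E(u_n\mid\cG_{n+L})$. Then $|u_n-v_n|\le Cd^{-L}$. Linearizing $F_d$ at a point $x$ with $F_d'(x)\ne0$ gives
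\[
\limsup_{n\to\infty}|\E(v_n\mid\cG_{n-L})(x)|\le Cd^{-L}/|F_d'(x)|,
\]
and $F_d'\ne0$ a.e.

For $i\notin P$ write $e(m_i\xi_i)=\hat\nu_i(m_i)+f_i$. By Lemma \ref{lem:K} and exactness, $(f_i\circ T_i^n)$ oscillates with respect to the clock of $T_i$. All these clocks are pairwise separated, by \eqref{eq:clock} and because $|A^n_{T_i}(x)|\asymp d_i^{-n}$ for $i\in P$.

Let $(w_n)$ be a bounded numerical sequence. Expand the product and apply Lemma \ref{lem:osc} to each term which has an oscillating factor. We find that, for a.e.\ $x$,
\begin{equation}\label{eq:final}
\frac1N\sum_{n<N}w_n\,e\Big(\sum_im_id_i^n\xi_i(x)\Big)=\prod_{i\notin P}\hat\nu_i(m_i)\cdot\frac1N\sum_{n<N}w_n\,e\Big(\sum_dF_dd^n\Big)+o(1)
\end{equation}
if all the $F_d$ are constant. Otherwise the left side of \eqref{eq:final} tends to $0$.

(ii) $\Rightarrow$ (i): Take $w_n=1$. If $m_i=0$ for all $i\in P$, then \eqref{eq:final} is \eqref{eq:weyl}. Otherwise the right side of \eqref{eq:weyl} is $0$. The left side tends to $0$ as well, either because some $F_d$ is not constant, or by \eqref{eq:final} and (ii) applied to the vector $(m_i1_P(i))_i$.

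(i) $\Rightarrow$ (ii): Let $(m_i)\ne0$, and suppose that $a_n=\sum_im_id_i^n\xi_i(x)$ does not depend on $x$. If $m_i=0$ for all $i\in P$, then \eqref{eq:final} with $w_n=e(-a_n)$ gives $1\le\prod_{i\notin P}|\hat\nu_i(m_i)|<1$, which is absurd. So $m_i\ne0$ for some $i\in P$. Now \eqref{eq:weyl}, applied to the non-zero multiples of $(m_i)$, shows that $(a_n)$ is uniformly distributed.

Finally, let $k=2$. If $(m_1,m_2)\ne0$ and the sequence in (ii) does not depend on $x$, then replacing $x$ by $x+1$ gives $m_1d_1^n+m_2d_2^n=0$ for all $n$. So $d_1=d_2$, $m_1=-m_2$, and $\xi_1-\xi_2$ is a constant $c$. The sequences $(m_1cd_1^n)$, $m_1\ne0$, are all uniformly distributed if and only if $c$ is normal in base $d_1$. \qed

\end{document}
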